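\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\begin{document}

\centerline{\Large\bf The optimal rate of strong approximation for a simple}

\medskip
\centerline{\Large\bf random walk on the 2-dimensional comb}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}

\medskip\noindent
We couple the simple random walk on the 2-dimensional comb with its scaling
limit so that after $n$ steps the error in both components is $O(\log n)$
almost surely. This improves the errors $O(n^{1/8+\varepsilon})$ and
$O(n^{1/4+\varepsilon})$ of Cs\'aki, Cs\"org\H o, F\"oldes and R\'ev\'esz, and
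it is best possible for each component separately. As a consequence, the
Prokhorov distance between the rescaled walk and its limit is of exact order
$n^{-1/4}\log n$.

\section{Introduction and main results}

Let ${\mathbb C}^2$ be the graph on ${\mathbb Z}^2$ that has all the vertical
edges and, of the horizontal ones, only those on the $x$-axis. Let
${\bf C}(n)=(C_1(n),C_2(n))$ be the simple random walk on this comb, started
at the origin and linearly interpolated between integer times. From the axis it
moves to each of four neighbours with probability $1/4$, and elsewhere it moves
up or down with probability $1/2$. The model goes back to Weiss and Havlin
\cite{WH}.

Let $W_1,W_2$ be independent standard Wiener processes, let $\eta_2(0,\cdot)$
be the local time of $W_2$ at zero, and put
$$
{\bf W}(t)=\big(W_1(\eta_2(0,t)),\,W_2(t)\big).
$$
Bertacchi \cite{BE} identified ${\bf W}$ as the scaling limit of the walk.
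Here and below, quoted results carry letters and the results that we prove
carry numbers.

\head{Theorem A} {\it As $n\to\infty$, the processes
$(n^{-1/4}C_1(nt),n^{-1/2}C_2(nt))$ converge weakly to ${\bf W}(t)$ in the
locally uniform topology.}

\medskip
The main theorem of Cs\'aki, Cs\"org\H o, F\"oldes and R\'ev\'esz \cite{CCFR}
is a strong version of Theorem A.

\head{Theorem B} {\it One can construct ${\bf C}$ and ${\bf W}$ on one
probability space so that, for every $\varepsilon>0$,}
$$
n^{-1/4}|C_1(n)-W_1(\eta_2(0,n))|+n^{-1/2}|C_2(n)-W_2(n)|
=O(n^{-1/8+\varepsilon})\quad a.s.
$$

Its proof uses R\'ev\'esz's \cite{RE} joint approximation of a random walk and
its local time, whose error is $O(n^{1/4+\varepsilon})$. Cs\'aki and F\"oldes
\cite{CF1,CF2} extended Theorem B to lattices with more horizontal lines, again
with polynomial errors. For sums of i.i.d.\ variables with exponential moments,
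Koml\'os, Major and Tusn\'ady \cite{KMT} achieved the error $O(\log n)$. Our
main result is that the comb walk admits the same rate. We write
$\|\cdot\|$ for the $\ell^1$ norm of ${\mathbb R}^2$.

\begin{thm}
{\rm (i)} One can construct ${\bf C}$ and ${\bf W}$ on one probability space so
that
$$
|C_1(n)-W_1(\eta_2(0,n))|+|C_2(n)-W_2(n)|=O(\log n)\quad a.s.
$$
{\rm (ii)} There is a constant $K$ such that for every $n\ge2$ and $x\ge0$ there
is a construction with
$$
\PP\Big(\max_{j\le n}\|{\bf C}(j)-{\bf W}(j)\|>K(\log n+x)\Big)\le e^{-x}.
$$
\end{thm}

Neither component can be approximated at a better rate, even if the other one
is ignored.

\begin{thm}
There is a constant $c>0$ such that, for every joint construction of ${\bf C}$
and ${\bf W}$, almost surely for all large $n$,
$$
\max_{j\le n}|C_1(j)-W_1(\eta_2(0,j))|\ge c\log n
\quad\mbox{and}\quad
\max_{j\le n}|C_2(j)-W_2(j)|\ge c\log n .
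$$
\end{thm}

We also obtain the speed of convergence in Theorem A.

\begin{corollary}
On $C([0,1],{\mathbb R}^2)$, the Prokhorov distance between the laws of
$(n^{-1/4}C_1(nt),n^{-1/2}C_2(nt))$ and ${\bf W}(t)$ lies between two positive
multiples of $n^{-1/4}\log n$ for all large $n$.
\end{corollary}

We reach Theorem 1.1 through an intermediate process. Let $D(\cdot)$ be a
compound Poisson process of rate 2 whose jumps are exponential with mean $1/2$,
so that $D(1)$ has mean 1 and variance 1. Take an independent Wiener process.
Whenever its local time at zero reaches a jump point of $D$, hold it at zero for
a time equal to the jump. Call the resulting process $X$ and its local time $L$.
With a further independent Wiener process $B$, put
$$
{\bf X}(t)=\big(B(L(t)),X(t)\big).
$$
We call two processes {\it logarithmically close} if both statements of
Theorem 1.1 hold for them.

\begin{thm}
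The processes ${\bf C}$ and ${\bf X}$ are logarithmically close.
\end{thm}

\begin{thm}
The processes ${\bf X}$ and ${\bf W}$ are logarithmically close.
\end{thm}

In Theorem 1.3 the long vertical excursions are matched one by one. In
Theorem 1.4 we remove the delays by a vertical displacement of order $\log n$.
This changes the local time, which drives the first component, and controlling
that change is the main difficulty. The time scales below a power of $\log n$
contribute only $O(\log\log n)$ to the displacement, and we estimate their
effect directly. For the other scales we first find a coupling that works
locally, with a failure probability equal to a negative power of $\log n$.
Gaussian isoperimetry then reduces this probability to a negative power of $n$
(Proposition 2.3). Both proofs use the dyadic conditional quantile method of
\cite{KMT}.

Section 2 collects the tools. Theorems 1.3 and 1.4 are proved in Sections 3 and
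4, and the remaining statements in Section 5.

\section{Preliminaries}

The letters $K$ and $c$ denote positive absolute constants that may change from
line to line. We write $g_t$ for the $N(0,t)$ density, $\Phi$ for the standard
normal distribution function, and $\bar\Phi=1-\Phi$. If $A$ is a non-decreasing
function, $A(I)$ is its increment over the interval $I$. All spaces below are
Polish, so couplings can be composed and can be chosen measurably in a
parameter.

Until the end of Section 4, $\lambda$ is a large power of 2 and
$n=2^{[\varepsilon\lambda]}$. A quantity is {\it negligible} if it is at most
$Kn^Ke^{-c\lambda}$. An event holds {\it with overwhelming probability}
(w.o.p.) if its complement has negligible probability. The constants in these
bounds do not depend on $\varepsilon$. We fix $\varepsilon\in(0,1)$ last, so
small that each of the finitely many negligible bounds we meet is at most
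$1/n$.

We use three elementary facts without further mention.
\begin{itemize}
\item A union of $n^K$ negligible events is negligible.
\item By Markov's inequality, the conditional probability of a negligible event
is w.o.p.\ negligible.
\item Truncating a variable with second moment at most $n^K$ on a negligible
event changes its conditional mean w.o.p.\ by a negligible amount.
\end{itemize}
The inequalities of Hoeffding and Bernstein are applied after such a truncation
of each summand.

Since $X$ and $L$ are a Wiener process and its local time slowed down, they obey
the usual Gaussian bounds for increments. In particular,
\begin{equation}\label{mod}
\mbox{w.o.p., ${\bf X}$ and ${\bf W}$ oscillate by at most $\lambda$ on all
intervals of length $\lambda$ in $[0,n^4]$.}
\end{equation}

We quote four results. The first is from \cite{KMT}.

\head{Theorem C} {\it Let $S(j)$ be the partial sums of i.i.d.\ variables with
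mean $0$, variance $1$ and a moment generating function that is finite near
$0$. They can be coupled with a Wiener process $W$ so that
$\PP(\max_{j\le m}|S(j)-W(j)|>K\log m+x)\le Ke^{-cx}$ for all $x\ge0$, where
$K,c$ depend only on the law of the summands.}

\medskip
For the second, see \cite[Section 6]{LT} or \cite[Theorem 1.4]{CH}.

\head{Theorem D} {\it A simple random walk bridge $b_m$ of length $2m$ can be
coupled with a standard Brownian bridge $b$ so that, for all $x\ge0$,}
$$
\PP\Big(\max_{j\le 2m}|b_m(j)-\sqrt{2m}\,b(j/2m)|>K\log (2m)+x\Big)\le Ke^{-cx}.
$$

The third is due to Strassen \cite{ST}.

\head{Theorem E} {\it Let $\mu,\nu$ be probability measures on a Polish space,
let ${\cal R}$ be a closed relation on it, and let ${\cal R}(A)$ be the set of
points related to some point of $A$. If $\mu(A)\le\nu({\cal R}(A))+\delta$ for
all closed $A$, then some coupling of $\mu$ and $\nu$ gives ${\cal R}$ mass at
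least $1-\delta$.}

\medskip
The fourth is the Gaussian isoperimetric inequality \cite{BO,SU}. Let $\gamma$
be the law of a finite or infinite sequence of independent standard normal
variables, and let $|\cdot|$ be the $\ell^2$ norm.

\head{Theorem F} {\it For every Borel set $A$ and $r\ge0$ we have
$\gamma(A+\{|y|\le r\})\ge\Phi(\Phi^{-1}(\gamma(A))+r)$.}

\medskip
Put $p^\flat=\min(p,1-p)$. By Theorem F there is a constant $K_0$ such that
\begin{equation}\label{iso}
\gamma(A+\{|y|\le K_0\theta\})\ge\gamma(A)+\theta\,\gamma(A)^\flat,
\qquad 0<\theta\le1/12 .
\end{equation}

The next statement uses a path transformation of Pitman's type (cf.\ Bertoin
and Pitman \cite{BP}), and we claim no novelty for it.

\begin{propo}
Theorem {\rm D} also holds for a positive simple random walk excursion of length
$2m$ and the normalized Brownian excursion.
\end{propo}

\noindent{\bf Proof.}
For a bridge $b$ put
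$\Psi b(t)=b(t)-2\max\{\min_{s\le t}b(s),\min_{s\ge t}b(s)\}$.
The map $\Psi$ is 3-Lipschitz in the supremum norm, and $e=\Psi b$ is a
non-negative bridge. If $t^*$ is the first minimum point of $b$, then $b(t)$
equals $e(t)$ minus twice the minimum of $e$ between $t$ and $t^*$.

For a given non-negative lattice bridge $e$ of length $2m$, this formula yields
a preimage with first minimum at $t^*$ exactly when $t^*=0$ or $t^*$ ends an
upward step of $e$. So each $e$ has $m+1$ preimages, and $\Psi b_m$ is uniformly
distributed. Adding a first and a last step to it gives an excursion of length
$2m+2$. Letting $m\to\infty$ (cf.\ \cite{KA}), we see that $\Psi$ maps the
Brownian bridge to the Brownian excursion. Now apply $\Psi$ to the coupling of
Theorem D. Interpolation and the two added steps only affect the constants.
$\Box$

\medskip
A {\it clock} on a compact interval $J$ is a continuous non-decreasing function
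that starts from 0. For two clocks $A,A'$ we always write $s=A+A'$. We call them
$(b,\sigma)$-{\it close} if
$$
|A(I)-A'(I)|\le b+\sigma\sqrt{s(I)}\qquad\mbox{for all intervals }I\subset J.
$$
The normalized clocks $\varphi=A/A(J)$ and $\varphi'=A'/A'(J)$ then satisfy
\begin{equation}\label{frac}
\|\varphi-\varphi'\|_\infty\le 4\big(b+\sigma\sqrt{s(J)}\big)/s(J).
\end{equation}

\begin{propo}
If $A,A'$ are $(b,\sigma)$-close and $b\ge\sigma>0$, then there are jointly
Gaussian Wiener processes $B,B'$ such that, for all $t\in J$,
$$
\|B(A(t))-B'(A'(t))\|_{L^2}\le K\big(\sqrt b+\sigma\log(2+s(J))\big).
$$
\end{propo}

\noindent{\bf Proof.}
Halve $J$ repeatedly with respect to $s$ until the pieces have
$s(I)\le(b/\sigma)^2$. On each final piece use the same Wiener process for both
clocks, independently for different pieces. The $L^2$ error on a piece is at
most $\sqrt{2b}$, and if no halving was needed we are done. Otherwise every
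piece $I$ of every generation has $s(I)\ge(b/\sigma)^2/2$, so on its
subintervals the clocks differ by at most $3\sigma\sqrt{s(I)}$.

Suppose that $H,H'$ are coupled versions of the two time-changed processes on
$I$, started from 0. With the clocks normalized on $I$ and a new standard normal
variable $G$, replace them by
\begin{equation}\label{pin}
H+\big(\sqrt{A(I)}\,G-H({\rm end})\big)\varphi,\qquad
H'+\big(\sqrt{A'(I)}\,G-H'({\rm end})\big)\varphi' .
\end{equation}
(If one clock vanishes on $I$, take $\varphi=\varphi'$.) The marginal laws are
unchanged. By (\ref{frac}), the error grows by at most $K\sigma$ plus the old
error at the end of $I$, and the new error at the end is at most $3\sigma$.

Apply (\ref{pin}) to the final pieces, concatenate them in pairs, apply
(\ref{pin}) again, and so on. There are at most $K\log(2+s(J))$ generations, and
each one after the first adds at most $K\sigma$ to the error. $\Box$

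\medskip
Part (ii) of the next proposition turns a coupling that fails with probability
$\theta$ into one that fails with probability $K\delta$, however small $\delta$
is.

\begin{propo}
Let $0<\theta\le1/12$ and $\delta\ge0$.

{\rm (i)} Suppose that $|d\gamma'/d\gamma-1|\le\theta$ outside a set of measure
at most $\delta$ under both laws. Then there are $Y\sim\gamma$ and
$Y'\sim\gamma'$ with $\PP(|Y-Y'|>K_0\theta)\le K\delta$.

{\rm (ii)} Let $\mu$ be a probability measure on ${\mathbb R}^d$, let $\nu$ be
its translate by $\Delta$, and let $F(w,y)$ be a measurable map into a Polish
metric space. Assume the following.
\begin{itemize}
\item[\rm(a)] $|d\mu/d\nu-1|\le\theta$ outside a set of measure at most $\delta$
under both laws.
\item[\rm(b)] There is a set ${\cal G}$ with
$(\nu\times\gamma)({\cal G})\ge1-\delta$ such that
${\rm dist}(F(w,y),F(w,y'))\le r$ whenever $(w,y),(w,y')\in{\cal G}$ and
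$|y-y'|\le K_0\theta$.
\item[\rm(c)] For every $w$ outside a set of $\mu$-measure at most $\delta$
there are $Y,Y'\sim\gamma$ with
$\PP({\rm dist}(F(w,Y),F(w+\Delta,Y'))>r)\le\theta$.
\end{itemize}
Then the laws of $F$ under $\mu\times\gamma$ and $\nu\times\gamma$ have a
coupling in which the distance exceeds $48r$ with probability at most $K\delta$.
\end{propo}

\noindent{\bf Proof.}
(i) Applying the hypothesis to $A$ and to its complement gives
$\gamma'(A)\le\gamma(A)+\theta\gamma(A)^\flat+\delta$. Now use (\ref{iso}) and
Theorem E.

(ii) We omit terms of order $\delta$. Fix a closed set $A$, and let
$$
f_k(w)=\gamma\{y:\ {\rm dist}(F(w,y),A)\le kr\},\qquad
\mu_k=\int f_k\,d\mu,\qquad \nu_k=\int f_k\,d\nu .
$$
By (b) and (\ref{iso}), $\theta\int f_k^\flat\,d\nu\le\nu_{k+1}-\nu_k$. By (c),
$f_k(w)\le f_{k+1}(w+\Delta)+\theta$.

The function $\psi(p)=\min(1,(3p-1)^+)$ is 3-Lipschitz. It satisfies
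$|p-\psi(p)|\le p^\flat$ and $\psi(p+\theta)-\psi(p)\le12\theta p^\flat$. Split
$f_k$ into $\psi(f_k)$ and $f_k-\psi(f_k)$, and use (c) for the first part and
(a) for the second. This gives
\begin{align*}
\mu_k-\nu_k
&\le\int\big(\psi(f_{k+1}+\theta)-\psi(f_k)+\theta f_k^\flat\big)\,d\nu\\
&\le\int\big(3(f_{k+1}-f_k)+12\theta f_{k+1}^\flat+\theta f_k^\flat\big)\,d\nu
\le12(\nu_{k+2}-\nu_k).
\end{align*}
Choose $k\in\{0,2,\dots,46\}$ with $\nu_{k+2}-\nu_k\le(\nu_{48}-\nu_0)/24$. Since
$f_k\ge f_0$, (a) gives $\mu_k-\mu_0\ge(\nu_k-\nu_0)/2$. Hence
$$
\mu_0-\nu_0\le\mu_k-\nu_k+\tfrac12(\nu_k-\nu_0)\le\nu_{48}-\nu_0 .
$$
Thus $\mu_0\le\nu_{48}+K\delta$, and Theorem E applies. $\Box$

\medskip
Finally we reduce logarithmic closeness to a statement on a finite horizon. A
{\it regeneration time} of ${\bf U}$ is a finite, possibly randomized, stopping
time $\vartheta$ such that ${\bf U}(\vartheta+\cdot)-{\bf U}(\vartheta)$ is a
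copy of ${\bf U}$ independent of the past of ${\bf U}$.

\begin{propo}
Let $({\bf U},{\bf U}')$ be $({\bf C},{\bf X})$ or $({\bf X},{\bf W})$. Suppose
that for each large $\lambda$ there are a coupling and respective regeneration
times $\vartheta,\vartheta'$ such that, with probability at least $1-n^{-1/3}$,
$$
\vartheta,\vartheta'\ge n/2,\qquad|\vartheta-\vartheta'|\le K\lambda,\qquad
\sup_{t\le\vartheta}\|{\bf U}(t)-{\bf U}'(t\wedge\vartheta')\|\le K\lambda .
$$
Then ${\bf U}$ and ${\bf U}'$ are logarithmically close.
\end{propo}

\noindent{\bf Proof.}
For the inequality with horizon $N$ and parameter $x$, take the least admissible
$\lambda$ with $n\ge2Ne^{3x}$.

For the almost sure statement, concatenate independent stopped pairs with
$\lambda=2^k$, $k\ge k_0$. By the Borel--Cantelli lemma only finitely many pairs
fail. So the discrepancies in time and in space accumulated up to the $k$-th
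pair are $O(2^k)$. A time $t$ in the $k$-th piece exceeds the duration of the
previous piece, whence $2^k=O(\log t)$. By (\ref{mod}) and the Borel--Cantelli
lemma, a time shift of $O(\log t)$ changes ${\bf U}'$ by $O(\log t)$. $\Box$

\section{Proof of Theorem 1.3}

We generate the walk from three independent Poisson processes in a parameter
$\ell$. Steps to the right and to the left are counted by $N^+$ and $N^-$, each
of rate $1/2$. Complete vertical excursions occur at rate 1. Performing these
moves in their order of occurrence gives ${\bf C}$.

Let $2\rho(\ell)$ be the total duration of the vertical excursions up to $\ell$.
Let $2\tau(\ell)$ be the inverse local time of the Wiener process from which $X$
is made. Then
$$
\EE\,z^{\rho(\ell)}=e^{-\ell\sqrt{1-z}},\qquad
\EE\,e^{-\alpha\tau(\ell)}=e^{-\ell\sqrt\alpha}.
$$
Hence the density of $\tau(\ell)$ and the probabilities $\PP(\rho(\ell)=m)$ are
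$$
f_\ell(t)=\frac{\ell}{2\sqrt\pi}\,t^{-3/2}e^{-\ell^2/4t},\qquad
q_\ell(m)=\int_0^\infty f_\ell(t)e^{-t}\frac{t^m}{m!}\,dt .
$$
Markov's inequality with $z=\exp(-(y/4\ell)^2)$ gives
\begin{equation}\label{low}
\PP(\rho(\ell)\le\ell^2/y)\le e^{-y/16},\qquad 0<y\le\ell .
\end{equation}

\begin{lemma}
Put $\epsilon_\ell(m)=\log(q_\ell(m)/f_\ell(m))$. For $m\ge\max(3,\ell)$,
$$
|\epsilon_\ell(m+1)-\epsilon_\ell(m)|\le\frac{K(1+\ell^2/m)^2}{m^2},\qquad
|\epsilon_\ell(m)|\le\frac{K(1+\ell^2/m)^2}{m}.
$$
\end{lemma}

\noindent{\bf Proof.}
Let $r_m=(m+1)q_\ell(m+1)/q_\ell(m)$. Integrating the derivative of
$t^{m-1/2}e^{-t-\ell^2/4t}$ gives $r_m=m-\frac12+\ell^2/(4r_{m-1})$. It follows
that $r_{m-1}\ge m-\frac32$ and $r_{m-1}=m+O(1+\ell^2/m)$, and then that
$$
\log\frac{q_\ell(m+1)}{q_\ell(m)}
=-\frac3{2m}+\frac{\ell^2}{4m^2}+O\Big(\frac{(1+\ell^2/m)^2}{m^2}\Big).
$$
The same expansion holds for $f_\ell$, which proves the first bound. The second
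follows by summation, since $\epsilon_\ell(m)\to0$ as $m\to\infty$. $\Box$

\medskip
Let $Z$ be standard normal. By a change of variables, the law of $\tau(\ell)$
given $\tau(2\ell)=t$ is that of
$$
\xi_\ell(t,Z)=\frac t2(1+v),\qquad v=\frac{Z}{\sqrt{Z^2+2\ell^2/t}} .
$$
We put $\xi_\ell(0,Z)=0$ and note that
\begin{equation}\label{contr}
\frac{\partial\xi_\ell}{\partial t}=\frac12+\frac{3v-v^3}4\in[0,1].
\end{equation}

\begin{lemma}
Let $M$ be the non-decreasing function of $Z$ that has the law of $\rho(\ell)$
given $\rho(2\ell)=m$. Then
$$
|M-\xi_\ell(m,Z)|\le K\Big(1+Z^2+\frac{\ell^2}{m+\ell}\Big).
$$
\end{lemma}

\noindent{\bf Proof.}
If $m\le\ell$, the trivial bound $m$ suffices, so let $m>\ell$. Spread each atom
of $M$ uniformly over the unit interval centred at it. This changes $M$ by at
most $1/2$. Both laws are symmetric about $m/2$, so we take $Z=-z\le0$. With
$S=S(z)=(z^2+2\ell^2/m)^{1/2}$ and $x=x(z)=\xi_\ell(m,-z)$ we have
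$$
x=\frac{\ell^2}{S(S+z)},\qquad x'(z)=-\frac{\ell^2}{S^3},\qquad
\frac{m-2x}m=\frac zS .
$$
We must show that $|M-x|\le K(1+S^2)$.

Let $h$ be the density of $\xi_\ell(m,Z)$, and let $he^E$ be that of $M$. If $j$
is the integer nearest to $x$, then
$$
E(x)=\epsilon_\ell(j)+\epsilon_\ell(m-j)-\epsilon_{2\ell}(m)+\log(h(j)/h(x)).
$$
Put $\delta(z)=(1+S^2)^{5/2}/\ell^2$. For $4(1+\ell)\le x\le m/2$, Lemma 3.1
gives
\begin{align}
|E(x)|&\le K(1+S^2)^2/x,\label{E0}\\
|E(x)-E(m/2)|&\le K\frac{1+S^2}x+K\frac{(1+S^2)^2}{x}\,\frac zS
\le K\delta(z)(1+z).\label{E1}
\end{align}

Fix a large constant $A_0$ and then a much larger constant $A$. It is enough to
treat $x\ge x_1=A(1+\ell)$. Indeed, if $x<x_1$, then $x_1\le K(1+S^2)$. Also
$M\le Kx_1$, either because $m\le2x_1$ or by monotonicity from the case $x=x_1$.

{\it Case $S\le1$.} For $x/2\le y\le m/2$, the density $h(y)$ is within constant
factors of $h(x)(x/y)^{3/2}$. The two distribution functions agree at $m/2$. By
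(\ref{E0}) they differ on $[x/2,m/2]$ by at most
$K\int_{x/2}^{m/2}h(y)\,dy/y\le Kh(x)$. Hence $|M-x|\le K$.

{\it Case $S>1$.} Here $S^2\le\ell/A$. Define $z_1$ by $S(z_1)^2=\ell/A_0$, so
that $A_0\ell/2\le x(z_1)\le A_0\ell$. By (\ref{low}) and Lemma 3.1,
\begin{equation}\label{tail}
\PP(M<x(z_1))\le\PP(\rho(\ell)\le2A_0\ell)\max_{m/2\le j\le m}
\frac{q_\ell(j)}{q_{2\ell}(m)}
\le Ke^{-\ell/(32A_0)+K\ell/A}\le Ke^{-\ell/(64A_0)} .
\end{equation}
On $[0,z_1]$ we have $0\le\delta'\le20/A_0^2$ and
$\delta(u+v)\le\delta(u)(1+v)^5$. For $u\in\{0,z\}$ put
$\Gamma(u)=\delta(u)(1+u+\delta(u))$. We claim that
\begin{equation}\label{int}
\int_u^{z_1}g_1(y)e^{\pm K\delta(y)(1+y)}\,dy=\bar\Phi(u)e^{O(\Gamma(u))}.
\end{equation}
With $y=u+v$ we have $g_1(y)/\bar\Phi(u)\le K(1+u)e^{-uv-v^2/2}$. Since $A_0$ is
large, the exponent in the integral is at most
$K\Gamma(u)+K+\frac12(uv+v^2/2)$. This proves the upper bound if
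$\Gamma(u)\ge1$. If $\Gamma(u)<1$, use in addition $e^a-1\le ae^a$ and the bound
$\delta(u+v)\le\delta(u)(1+v)^5$. The lower bound follows from Jensen's
inequality.

Now use (\ref{E1}), (\ref{tail}) and (\ref{int}). The term (\ref{tail}) is
absorbed because $z^2\le\ell/A$ and $\ell^{-2}\le\Gamma(u)\le K\ell/A$. Taking
$u=0$ shows that $E(m/2)=O(\Gamma(0))$. Taking $u=z$ then gives
$\PP(M<x(z))=\bar\Phi(z)e^{O(\Gamma(z))}$.

The same holds with $z$ replaced by any $u\ge0$ with $|u-z|\le S/2$, and
$\delta(z)\le KS/A^2$. Since $-(\log\bar\Phi)'(u)\ge c(1+u)$, we get
$M=x(\tilde z)$ with $|\tilde z-z|\le K\delta(z)\le S/2$. Therefore
$|M-x|\le K\delta(z)\ell^2/S^3\le KS^2$. $\Box$

\head{Proof of Theorem 1.3.}
By Lemma 3.1 for $m\ge n^{3/2}$, the laws of $\rho(n)$ and $[\tau(n)]$ are within
$Kn^{-1/2}$ in total variation. Couple them maximally, and work on the event
that they agree.

Halve $[0,n]$ repeatedly, down to intervals of length $n^{-2}$. At each interval
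$I$ take a new standard normal variable $Z_I$. Split $\tau(I)$ by means of
$\xi$, and split $\rho(I)$ as in Lemma 3.2. By (\ref{contr}), the value of
$\rho-\tau$ at the midpoint is a convex combination of its values at the ends,
plus the error bounded in Lemma 3.2.

Along a chain $I_0\supset I_1\supset\cdots$ with $|I_j|=2\ell_j$, the error is
therefore at most
$$
1+K\sum_j\Big(1+Z_{I_j}^2+
\frac{\ell_j^2}{\rho(I_j\setminus I_{j+1})+\ell_j}\Big).
$$
The sum has at most $3\lambda$ terms. The fractions are independent, and by
(\ref{low}) they have uniformly exponential tails. So w.o.p.\
$|\rho-\tau|\le K\lambda$ at all division points.

Independently of this, use Theorem C to approximate $N^\pm(\ell)$ by
$\ell/2+B^\pm(\ell)/\sqrt2$, with independent Wiener processes $B^\pm$. Use it
again to approximate $D(\ell)$ by $\ell+(B^+(\ell)+B^-(\ell))/\sqrt2$, keeping
$D$ independent of $B=(B^+-B^-)/\sqrt2$. Then w.o.p., on $[0,n]$,
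$$
|N^++N^--D|\le K\lambda,\qquad|N^+-N^--B|\le K\lambda .
$$
The times at which ${\bf C}$ and ${\bf X}$ reach the parameter $\ell$ are
$2\rho+N^++N^-$ and $2\tau+D$. They differ by at most $K\lambda$ at every
division point. Let $\vartheta,\vartheta'$ be their values at $\ell=n$.

Outside an event of probability $Kn^{-1/2}$, the times $\vartheta,\vartheta'$
lie in $[n/2,n^3]$, and each of the smallest intervals has the following
properties. It contains at most one jump of $\rho$ and at most one jump of
$\tau$ larger than 1. The other jumps of $\tau$ in it, together with those of
$D$ and $N^\pm$, add up to at most $\lambda$.

When both distinguished jumps are present, the corresponding excursions have
starting times and lengths within $K\lambda$ of each other. Give them the same
random sign, and couple their normalized shapes by Proposition 2.1. Sample all
other signs and shapes independently. This produces the correct marginal laws.

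Normalized Brownian excursions are bounded by $\sqrt\lambda$ w.o.p., so a
difference $K\lambda$ in length changes the heights by at most $K\lambda$.
Unpaired excursions have length at most $K\lambda$. Together with (\ref{mod}),
this verifies the hypothesis of Proposition 2.4. $\Box$

\section{Proof of Theorem 1.4}

We begin with three lemmas on $X$. Add a state $*$, located at 0, which $X$
occupies while it is being held. Then $X$ is a Markov process. Let $p_t(x,y)$ be
its transition density with respect to Lebesgue measure plus a unit mass at $*$.
Write $a=|x|+|y|$, and let $i\in\{0,1,2\}$ count how many of $x,y$ equal $*$.

Put $\zeta=\sqrt{2\alpha}$. The inverse of $L$ has Laplace exponent
$\phi=\zeta+2\alpha/(2+\alpha)$, and
$$
\frac1\phi=\frac1\zeta-\hat\omega(\zeta),\qquad
\hat\omega(\zeta)=\frac2{\zeta^2+2\zeta+4},
$$
where $\hat\omega$ is the Laplace transform of
$\omega(v)=\frac2{\sqrt3}e^{-v}\sin(\sqrt3v)$. Let $Q_t(\ell)$ be the density of
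$\PP_x(L(t)>\ell,\ X(t)\in dy)$. By the Markov property and the excursion
formula,
\begin{equation}\label{lap}
\int_0^\infty e^{-\alpha t}Q_t(\ell)\,dt
=\Big(\frac2{2+\alpha}\Big)^i\,\frac{e^{-\zeta a-\ell\phi}}{\phi}.
\end{equation}
Paths with $L(t)=0$ contribute $g_t(x-y)-g_t(a)$ to $p_t$, or $e^{-2t}$ if
$i=2$. Inverting (\ref{lap}), we find that for $i=0,1,2$ respectively,
$p_t(x,y)$ equals
$$
g_t(x-y)+\int_0^\infty\!\omega(v)g_t'(a+v)\,dv,\qquad
\int_0^\infty\!2\omega(v)g_t(a+v)\,dv,\qquad
\int_0^\infty\!(2\omega+\omega')(v)g_t(v)\,dv .
$$
Consequently, uniformly in $x,y$ and $t\ge1$,
\begin{equation}\label{ker}
p_t(x,y)=g_t(x-y)\big(1-e(x,y)+O(1/t)\big),\qquad
e(x,y)=e^{-2(xy)^+/t}\,\psi(a/t).
\end{equation}
Here $\psi(v)=v\hat\omega(v)$ if $i=0$, and $\psi(v)=1-2\hat\omega(v)$
otherwise. Both functions are Lipschitz, take values in $[0,1]$ and vanish at 0.
Since $4(xy)^+=a^2-(x-y)^2$, it follows that
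\begin{equation}\label{crude}
e(x,y)\le K(|x-y|+\sqrt t)/t .
\end{equation}
In the next two lemmas $\kappa>0$ is a small absolute constant, $t$ is large,
and $|x-y|\le\kappa t$.

\begin{lemma}
Let $M$ be the midpoint value of the bridge of $X$ from $x$ to $y$ in time $2t$,
realized as a non-decreasing function of a standard normal variable $Z$. If
$|Z|\le\kappa\sqrt t$, then
$$
\big|M-(x+y)/2-\sqrt{t/2}\,Z\big|\le K .
$$
\end{lemma}

\noindent{\bf Proof.}
By symmetry we may assume $x\ge|y|$. Put $\bar m=(x+y)/2$ and
$g(m)=g_{t/2}(m-\bar m)$. By (\ref{ker}), the law of $M$ is proportional to
$g(m)r(m)\,dm$ plus an atom of mass at most $Kg(0)$ at $*$, where
$$
r(m)=(1-e(x,m))(1-e(m,y))+O(1/t).
$$
Let $r_0=1-e(\bar m,y)$, which is at least $1/2$ by (\ref{crude}). We claim that
\begin{equation}\label{bump}
|r(m)-r_0|\le\frac Kt\Big(\sqrt t+|m-\bar m|
+|x|e^{-2|xm|/t}+|y|e^{-2|ym|/t}\Big).
\end{equation}
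There are three cases.
\begin{itemize}
\item If $m\notin(y,x)$, then $|x-y|\le2|m-\bar m|$, and (\ref{crude}) suffices.
\item If $y<m<x$ and $m\ge0$, then $e(x,m)\le K(x/t)e^{-2xm/t}$. Moreover
$e(\cdot,y)$ is $K/t$-Lipschitz on $[y^+,\infty)$, which contains $m$ and
$\bar m$.
\item If $y<m<0$, then $e(m,y)\le K(|y|/t)e^{-2|ym|/t}$. Moreover
$e(x,m)=\psi((x-m)/t)$ and $e(\bar m,y)=\psi((x-\bar m)/t)$.
\end{itemize}

The last two terms on the right of (\ref{bump}) have integral at most $K$.
Multiply (\ref{bump}) by $g$ and integrate from $m$ in the direction away from
$\bar m$. The result is at most $Kg(m)$, also when the atom is included. In
particular the total mass is $r_0+O(t^{-1/2})$. So the distribution function of
$M$ differs at $m$ from that of $g$ by at most $Kg(m)$. This implies the lemma,
since $|g'/g|\le K\kappa$ in the range concerned. $\Box$

\medskip
Let ${\cal E}$ be exponential with mean 1. The local time at 0 of a Brownian
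bridge from $x$ to $y$ in time $t$ exceeds $\ell$ with probability
$g_t(a+\ell)/g_t(x-y)$. It can therefore be realized as
\begin{equation}\label{ray}
\eta(x,y)=(R-a)^+,\qquad R=\sqrt{(x-y)^2+2t{\cal E}} .
\end{equation}
Let $L(x,y)$ be the non-decreasing function of the same ${\cal E}$ that has the
law of the local time of the bridge of $X$.

\begin{lemma}
Let $U\ge1$ and $|x-x'|,|y-y'|\le U$. Let ${\cal E}_*$ be the threshold for
${\cal E}$ above which $L(x,y)$ or $\eta(x',y')$ is positive. If
${\cal E}\le\kappa^2t$, then
$$
|L(x,y)-\eta(x',y')|\le K(U+{\cal E}-{\cal E}_*)\,1\{{\cal E}>{\cal E}_*\}.
$$
The same is true with $\eta(x,y)$ in place of $L(x,y)$.
\end{lemma}

\noindent{\bf Proof.}
Write $L=L(x,y)$ and $\eta=\eta(x,y)$. By (\ref{ray}),
$|\eta-\eta(x',y')|\le4U$, which gives the last assertion. Put
${\cal E}_0=2(xy)^+/t$, and note that $R\le2\kappa t$. If $a>3\kappa t$, then
${\cal E}_0\ge4\kappa^2t$ and $\PP(L>0)\le Ke^{-{\cal E}_0}$, so $L=\eta=0$. We
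may thus assume $a\le3\kappa t$.

Let $b=a+\ell\le4\kappa t$. By (\ref{lap}), $Q_t(\ell)=\EE\,r_{t-D'}(b)$. Here
$D'$ is $D(\ell)$ plus $i$ independent exponential variables of mean $1/2$, and
$r_u(b)=g_u(b)+\int_0^\infty\omega(v)g_u'(b+v)\,dv$, with $r_u=0$ for $u\le0$.

We have $|r_u|\le Ku^{-1/2}$ and $\PP(D'>t/2)\le Ke^{-t/4}$, and $D'$ has density
at most 2 on $(0,\infty)$. Hence the event $D'>t/2$ contributes at most
$g_t(b)/t$. On its complement,
$$
r_{t-D'}(b)=g_{t-D'}(b)\Big(1+O\Big(\frac{1+b}t\Big)\Big),\qquad
e^{-D'b^2/t^2}\le\frac{g_{t-D'}(b)}{g_t(b)}\le1+\frac{D'}t .
$$
Using $\EE D'\le\ell+1$, Jensen's inequality and (\ref{ker}), we obtain
\begin{equation}\label{tl}
-2t\log\PP(L>\ell)=b^2-(x-y)^2+O(1+b+\ell b^2/t).
\end{equation}

Thus $L>\ell$ if and only if $R^2>b^2+O(1+b+\ell b^2/t)$. Apply this with
$\ell=\eta\pm K'(1+R\eta/t)$, when non-negative, choosing $K'$ large and then
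$\kappa$ small. We get $|L-\eta|\le K'(1+R\eta/t)$. Finally,
$R\eta/t\le(R^2-a^2)^+/t=2({\cal E}-{\cal E}_0)^+$, and (\ref{tl}) with $\ell=0$
gives ${\cal E}_*\le{\cal E}_0+K$. $\Box$

\medskip
We say that a process {\it touches} an interval if its local time at zero
increases there.

\begin{lemma}
W.o.p.\ the following hold for all intervals $I\subset[0,n]$ with integer ends
and all integers $t\in[\lambda,n]$. Here $\ell(I)$ is the local time of the
process concerned.

{\rm (i)} The process $X$, or a Wiener process, touches at most
$K(\lambda/\log\lambda+t^{-1/4}\ell(I))$ non-overlapping subintervals of $I$ of
length $t$.

{\rm (ii)} A Wiener process $W$ stays in
$[-3\sqrt{\lambda t},3\sqrt{\lambda t}]$ throughout at most
$K(\lambda^2+\sqrt{\lambda/t}\,\ell(I))$ non-overlapping subintervals of $I$ of
length at least $t/2$.
\end{lemma}

\noindent{\bf Proof.}
(i) Open a window of length $t$ at the first visit to the real state 0 in $I$.
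Open the next at the first such visit after that window closes, and so on. If
$N$ subintervals are touched, at least $N/2-1$ windows lie in $I$.

The local times of the windows are i.i.d., and each is below $t^{1/4}$ with
probability at most $Kt^{-1/4}$. So the probability that at least half of the
first $m$ are below $t^{1/4}$ is at most
$2^m(Kt^{-1/4})^{m/2}\le\lambda^{-m/9}$. This is negligible for
$m\ge\lambda/\log\lambda$.

(ii) Let $r=3\sqrt{\lambda t}$, and let $O$ be the time in $I$ during which
$|W|<r$. Tanaka's formula for $((r-|W|)^+)^2$ gives $O\le2r\ell(I)+r^2+M$, where
$M$ is a martingale increment with quadratic variation at most $4r^2O$. By the
exponential martingale inequality, $M\le O/2+4r^2\lambda$ w.o.p. Hence
$O\le K(r\ell(I)+r^2\lambda)$. $\Box$

\head{The construction.}
We use the scales
$$
T_1=\lambda^{20},\qquad T=\lambda^{120},\qquad \Lambda=\lambda^{63}.
$$
By (\ref{ker}), $X(n)$ and the value at $n$ of a Wiener process can be made equal
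outside an event of probability $Kn^{-1/2}$. We work on the event that they are
equal.

Starting from these end values, generate a copy $\hat X$ of $X$ and a Wiener
process $\hat W$ at the multiples of $T/2$ by repeated halving. At each midpoint
use one new normal variable for both, as in Lemma 4.1. Each halving adds at most
$K$ to the error, so $|\hat X-\hat W|\le K\lambda$ w.o.p. For dyadic $t\ge T$,
let ${\cal H}_t$ be generated by the values at the multiples of $t$.

The {\it knots} are $0$, $n$ and the odd multiples of $T/2$. The intervals
between consecutive knots are {\it cells}, and the dyadic parts of cells of
length $t$ are $t$-{\it blocks}. We define three processes $X,V,W$, first at the
knots. Put $X=\hat X$ and $W=\hat W$ there, and $V=W$ at $0$ and $n$. If $Z_j$ is
the normal variable used at $(j+\frac12)T$, put
$$
V\big((j+\tfrac12)T\big)=\tfrac12\big(\hat X(jT)+\hat X((j+1)T)\big)
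+\tfrac12\sqrt T\,Z_j .
$$

Now fill in each cell afresh by repeated halving, down to the multiples of
$\lambda$, which we call the {\it grid}. Use bridges of $X$ for $X$ and Brownian
bridges for $V$ and $W$, all with the same new normal variables. On each
$\lambda$-block generate the three local times from one exponential variable, as
in Lemma 4.2. Linear interpolation gives clocks $\ell^X,\ell^V,\ell^W$.

On the grid, $(X,\ell^X)$ and $(W,\ell^W)$ have the laws of $(X,L)$ and of a
Wiener process with its local time. There are $O(\log\lambda)$ halvings between
$T$ and $\lambda$. So Lemma 4.1 gives, w.o.p.\ on the grid,
\begin{equation}\label{U}
|X-V|\le K\log\lambda,\qquad|V-W|\le K\lambda .
\end{equation}
Moreover, $W-V$ is ${\cal H}_T$-measurable.

A knot is {\it active} if $|\EE(W\mid{\cal H}_T)|\le\sqrt{\lambda T}$ there, and
a cell is active if both its knots are. The following hold w.o.p.
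\begin{itemize}
\item None of the three processes touches an inactive cell.
\item On the cells next to an active knot, $|W|\le3\sqrt{\lambda T}$. Hence there
are no $\lambda^2$ consecutive active knots.
\item Every cell has local time at most $\sqrt{\lambda T}$.
\end{itemize}

Let ${\cal C}$ be generated by ${\cal H}_T$ and the $Z_j$ of the inactive knots.
Since $\PP(\ell^W(n)\le y)\le Ky/\sqrt n$, we have
$\EE(\ell^W(n)\mid{\cal C})\ge3\lambda\Lambda$ outside an event of probability
$K\lambda\Lambda/\sqrt n$. We discard that event as well.

By the list above, we can then cut $[0,n]$ at inactive knots, in a
${\cal C}$-measurable way, into {\it sections} $I_k$ with
$\Lambda\le\EE(\ell^W(I_k)\mid{\cal C})\le3\Lambda$. We collect consecutive
sections into {\it groups} of between $\lambda$ and $2\lambda$ sections. Given
${\cal C}$, different sections are independent.

Given ${\cal C}$, the local times of the cells are 1-dependent. Bernstein's
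inequality shows that w.o.p.
\begin{equation}\label{size}
c\Lambda\le\ell^P(I_k)\le K\Lambda
\end{equation}
for $P=W$. By Lemma 4.3(ii), each section then has at most $\lambda^4$ active
knots.

On the active cells of a group, $W$ is obtained from $V$ by translating the
$Z_j$ of the active knots by a ${\cal C}$-measurable vector $\Delta$. By
(\ref{U}),
\begin{equation}\label{Delta}
|\Delta|\le K\lambda\,T^{-1/2}\lambda^{5/2}=K\lambda^{-56.5}.
\end{equation}
So the ratio of the two Gaussian densities is w.o.p.\ $1+O(\lambda^{-56})$. It
follows that (\ref{size}), and Lemma 4.3(i) for blocks within a section, hold for
$V$ too.

Let ${\cal F}_t$ be generated by ${\cal C}$ and the values at the knots and at
the ends of the $t$-blocks. On every $T_1$-block generate the three local times
once more, directly from one additional exponential variable. Let
$\tilde\ell^P_k$ be their sum over $I_k$, for $P=X,V,W$. Given ${\cal F}_{T_1}$,
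the variable $\tilde\ell^P_k$ has the law of $\ell^P(I_k)$ and is independent of
the three processes and their clocks.

\head{Comparison of the local times.}
Let $P,Q$ be two of the three processes. Let $U$ be the bound for $|P-Q|$ from
(\ref{U}), and put
$$
d_t(I)=\EE\big(\ell^P(I)-\ell^Q(I)\mid{\cal F}_t\big).
$$
For a $t$-block $J$, let $\pi_J$ be the sum of the conditional probabilities,
given ${\cal F}_t$, that $P$ touches $J$ and that $Q$ touches $J$. Let $\Pi_t(I)$
be the sum of $\pi_J$ over the $t$-blocks in $I$. By Lemma 4.2, w.o.p.\ and up to
a negligible term,
\begin{equation}\label{dJ}
|d_t(J)|\le KU\pi_J .
\end{equation}

Given ${\cal F}_t$, the differences $d_{t/2}(J)-d_t(J)$ are independent and
centred. By (\ref{dJ}) they are bounded by $KU$ and have variance at most
$KU^2\pi_J$. At the last level $t=\lambda$ we use instead
$\ell^P(J)-\ell^Q(J)-d_\lambda(J)$. By Lemma 4.2, its $m$-th absolute moment is
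at most $m!(KU)^m\pi_J$.

Let $I$ be an interval with ends on the grid, let $t_0\in\{T_1,T\}$, and let $I'$
be the union of the $t_0$-blocks in $I$. Each passage to a finer level adds at
most two new blocks at the ends of $I$. Bernstein's inequality at each level
gives, for $1\le u\le\lambda$,
\begin{equation}\label{mart}
|\ell^P(I)-\ell^Q(I)-d_{t_0}(I')|
\le KU\sum_{\lambda\le t\le t_0}\big(u+\sqrt{u\,\Pi_t(I)}\big).
\end{equation}
The sum is over dyadic $t$. Given ${\cal F}_{t_0}$, the failure probability is at
most $Ke^{-u}\log\lambda$ plus a negligible term.

\begin{lemma}
The following statements hold w.o.p.

{\rm (i)} On every section, $\ell^X$ and $\ell^V$ are
$(K\lambda,\lambda^{0.45})$-close.

{\rm (ii)} For any pair $P,Q$ and any interval $I$ made of $T_1$-blocks of one
section,
$$
|d_{T_1}(I)|\le\lambda^6+\lambda^{-3}\sqrt{\ell^W(I)} .
$$
Moreover, $|\tilde\ell^P_k-\tilde\ell^Q_k|\le K\lambda^{-3}\sqrt\Lambda$ for all
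$k$.

{\rm (iii)} For every interval $I$ between two knots,
$$
|\EE(\ell^X(I)-\ell^W(I)\mid{\cal C})|\le\lambda^4+\lambda^{-3}\sqrt{\ell^W(I)} .
$$

{\rm (iv)} For every section, the conditional probability given ${\cal F}_{T_1}$
that $\ell^V$ and $\ell^W$ are not $(\lambda^{1.1},\lambda^{0.8})$-close on it is
at most $\lambda^{-100}$.
\end{lemma}

\noindent{\bf Proof.}
On one $\lambda$-block the clocks differ by at most $K\lambda$. So it suffices to
consider intervals with ends on the grid. We write $s=\ell^P(I)+\ell^Q(I)$.

(i) Here $U=K\log\lambda$. Let $N_t$ be the number of $t$-blocks in $I$ touched
by $X$ or $V$. By Lemma 4.3(i), $N_t\le K(\lambda/\log\lambda+t^{-1/4}s)$.

Given ${\cal F}_\lambda$ and the set of touched $\lambda$-blocks, the excesses
${\cal E}-{\cal E}_*$ of Lemma 4.2 are independent exponential variables. Hence
$$
|\ell^X(I)-\ell^V(I)|\le K(UN_\lambda+\lambda)
\le K\lambda+Ks\lambda^{-1/4}\log\lambda .
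$$
This is at most $K\lambda$ if $s\le\lambda^{6/5}$.

For $s>\lambda^{6/5}$ we use (\ref{mart}) with $u=\lambda$ and $t_0=T$.
Chernoff's bound gives $\Pi_t(I)\le K(\lambda+N_t)$. The count of active knots
gives $\Pi_T(I)\le K\lambda^4$. With (\ref{dJ}), the difference is therefore at
most
$$
K(\log\lambda)^2\big(\lambda+\lambda^{3/8}\sqrt s\big)
+K\log\lambda\,\min(\lambda^4,\lambda+T^{-1/4}s)\le\lambda^{0.45}\sqrt s .
$$

(ii) Now $U\le K\lambda$. For $t\ge T_1$, a $t$-block has negligible $\pi_J$
unless $|W|\le\sqrt{\lambda t}$ at its left end. By Lemma 4.3(ii), at most
$K(\lambda^2+\lambda^{-9.5}\ell^W(I))$ of the $t$-blocks in $I$ have this
property. By Hoeffding's inequality, each level between $T$ and $T_1$ contributes
at most
$$
K\lambda^{3/2}\big(\lambda^2+\lambda^{-9.5}\ell^W(I)\big)^{1/2}
\le K\lambda^{2.5}+K\lambda^{-3.25}\sqrt{\ell^W(I)}
$$
to $d_{T_1}(I)$. There are $O(\log\lambda)$ levels, and the initial term $d_T$ is
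at most $K\lambda^5$. This proves the first bound. For the second, apply
Hoeffding's inequality once more, to the additional exponential variables.

(iii) Conditioning on ${\cal H}_T$ instead of ${\cal C}$ affects only the
inactive cells, and so makes a negligible difference. For a dyadic subinterval
$J$ of $[0,n]$ of length $t\ge T$, put $J^+=(J+T/2)\cap[0,n]$ and
$$
d(J)=\EE\big(\ell^X(J^+)-\ell^W(J^+)\mid{\cal H}_t\big).
$$
We obtain $J^+$ from $J$ by removing the two end pieces of length $T/2$ and
adding the cell that contains the right end of $J$. Between the two end pieces,
given ${\cal H}_t$, the processes $X$ and $W$ are distributed as their bridges
over $J$. So $d(J)$ is a signed sum of four conditional means of differences to
which Lemma 4.2 applies with $U=K\lambda$. Hence $|d(J)|\le K\lambda$.

If $J',J''$ are the halves of $J$, the variables $d(J')+d(J'')-d(J)$ are centred
and 1-dependent given ${\cal H}_t$. They are negligible unless
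$|\hat W|\le\sqrt{\lambda t}$ at the left end of $J$. In that case
$|W|\le3\sqrt{\lambda t}$ on $J^+$ w.o.p.

Apart possibly from the first cell, which contributes at most $K\lambda$, the
interval $I$ is a union of at most $2\lambda$ non-overlapping intervals $J^+$.
Refine these level by level, using Hoeffding's inequality and Lemma 4.3(ii) on
each of the at most $\lambda$ levels. This gives the bound
$$
K\lambda^2+K\lambda^{5/2}\big(\lambda^2+\sqrt{\lambda/T}\,\ell^W(I)\big)^{1/2},
$$
which is smaller than the one claimed.

(iv) Take $u=(\log\lambda)^2$, $t_0=T_1$ and $U=K\lambda$. The active cells of a
section contain at most $\lambda^K$ grid points. So events of probability
$Ke^{-cu}$ can be excluded for all blocks and intervals simultaneously.

The increments of $V$ and $W$ over $T_1$-blocks are w.o.p.\ at most
$\sqrt{\lambda T_1}$. We may therefore assume that, in the active cells, their
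increments over $t$-blocks with $t\le T_1$ are at most $Kt\sqrt{u/\lambda}$.

Consider a $t$-block with end values $x,y$, and let $a=|x|+|y|$. It is touched
with probability at most $e^{-u}$ unless $a\le|x-y|+\sqrt{2ut}$. Given that it is
touched, (\ref{ray}) shows that its local time exceeds $ct/(a+\sqrt t)$ with
probability at least $1/2$. Chernoff's bound now yields
$$
\Pi_t(I)\le K\big(u+s\sqrt{u/\lambda}\big)\quad(t\le T_1),\qquad
\Pi_{T_1}(I)\le K\big(u+s\sqrt{\lambda/T_1}\big).
$$
So the right side of (\ref{mart}) is at most
$Ku^2(\lambda+\lambda^{3/4}\sqrt s)$.

If $s\le\lambda^{12}$, then (\ref{dJ}) gives
$|d_{T_1}(I')|\le K\lambda u+\sqrt s$. If $s>\lambda^{12}$, then (ii) gives
$|d_{T_1}(I')|\le2\sqrt s$. $\Box$

\medskip
By part (i), (\ref{size}) holds for $P=X$ too. It therefore also holds for all
the $\tilde\ell_k^P$.

\head{Proof of Theorem 1.4.}
We work on the grid, conditionally on ${\cal C}$. For each section take an
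independent Wiener process $B_k$ and an independent standard normal variable
$G_k$. Start the clock $\ell^Q$ anew on $I_k$, let $\varphi_k^Q$ be its
normalization, and put
$$
\beta_k^Q=B_k(\ell^Q)-\varphi_k^Q\,B_k(\ell^Q(I_k)).
$$
Consider the process with second component $Q$ whose first component increases
along $I_k$ by $\beta^Q_k+h_k\varphi^Q_k$. With $h_k=\sqrt{\ell^Q(I_k)}\,G_k$,
this is ${\bf X}$ for $Q=X$ and ${\bf W}$ for $Q=W$. With
$h_k=(\tilde\ell_k^P)^{1/2}G_k$, we denote it by ${\bf M}(P,Q)$.

We shall couple consecutive members of the sequence
$$
{\bf X},\qquad{\bf M}(X,V),\qquad{\bf M}(W,W),\qquad{\bf W}
$$
within distance $K\lambda$ w.o.p. Step 1 treats the two outer pairs, and Steps 2
and 3 treat the middle one.

Write each exponential variable as half the sum of the squares of two normal
variables. Let $Y_k$ be the vector of normal variables that generates the
processes and their clocks on $I_k$ once ${\cal F}_{T_1}$ is given.

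Let $Q$ be $V$ or $W$, and change $Y_k$ by a vector of norm at most $K\theta$.
Each coordinate affects one $T_1$-block only, so the vector of grid values of $Q$
changes by at most $K\theta T_1$ in Euclidean norm. By (\ref{ray}), so does the
vector of local times of the $\lambda$-blocks. If Lemma 4.3(i) holds before and
after the change, the Cauchy--Schwarz inequality over the touched blocks shows
that
\begin{equation}\label{lip}
\ell^Q(I)\mbox{ changes by at most }K\theta T_1\sqrt{\lambda+s(I)},
\end{equation}
where $s$ is the sum of the old and the new clock.

\head{Step 1: the outer pairs.}
Let $(P,Q)$ be $(X,V)$ or $(W,W)$. Condition on ${\cal F}_{T_1}$, and let
$h_k=\sqrt{\ell^P(I_k)}\,G_k$. The local times of the $T_1$-blocks are
independent, and w.o.p.\ at most $\sqrt{\lambda T_1}$. By Bernstein's inequality
and (\ref{size}), $\ell^P(I_k)$ differs from its conditional mean by a relative
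error of at most $K\lambda^{3/4}T_1^{1/4}\Lambda^{-1/2}=K\lambda^{-25.75}$.

Given $Y_k$, the variable $h_k$ is centred normal with variance $\ell^P(I_k)$,
and w.o.p.\ $h_k^2\le\lambda\Lambda$. By Bayes' formula, the law of $Y_k$ given
$h_k$ therefore satisfies w.o.p.\ the hypothesis of Proposition 2.3(i), with
$\theta=\lambda^{-24}$ and negligible $\delta$. We obtain a standard normal
vector $Y_k'$, independent of $h_k$, with $|Y_k-Y_k'|\le K\lambda^{-24}$ w.o.p.

Generate $P$ from $Y_k$ and $Q$ from $Y_k'$. They are within $K\lambda$ of each
other. By Lemma 4.4(i) and (\ref{lip}), their clocks are
$(K\lambda,K\lambda^{0.45})$-close. Given these variables, couple the two
bridges $\beta_k$ by Proposition 2.2. Their difference is Gaussian with standard
deviation at most $K\sqrt\lambda$, so it is w.o.p.\ at most $K\lambda$.

Use the same $h_k$ for both processes. By (\ref{frac}),
$|h_k|\,\|\varphi^P_k-\varphi^Q_k\|_\infty\le K\lambda$. The horizontal
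increments over whole sections are equal, so the errors do not accumulate. Since
$h_k$ is independent of $Y'_k$ and has the conditional law of
$(\tilde\ell^P_k)^{1/2}G_k$, the second process has the law of ${\bf M}(P,Q)$.

\head{Step 2: the middle pair on one group.}
Fix a group. Let $H$ be the first component of ${\bf M}(P,Q)$ on it, started from
0, and let $\tilde\ell=\sum_k\tilde\ell^P_k$ over its sections. Let $\chi$ be the
function from 0 to 1 that increases along $I_k$ by
$(\tilde\ell^P_k/\tilde\ell)\varphi^Q_k$. We compare the quadruples
$\Theta(P,Q)=(Q,H,\chi,\tilde\ell)$ in the distance
$$
\|Q-Q'\|_\infty+\|H-H'\|_\infty+\lambda\sqrt\Lambda\,\|\chi-\chi'\|_\infty
+\lambda^3\Lambda^{-1/2}|\tilde\ell-\tilde\ell'| .
$$

By Lemma 4.4(ii), changing $P$ alone changes $H$ by at most 1, $\chi$ by at most
$K\lambda^{-3}\Lambda^{-1/2}$, and $\tilde\ell$ by at most
$K\lambda^{-2}\sqrt\Lambda$, w.o.p. This is a distance of at most $K\lambda$. In
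particular, $\Theta(X,V)$ is within $K\lambda$ of $\Theta(V,V)$.

To pass from $\Theta(V,V)$ to $\Theta(W,W)$ we apply Proposition 2.3(ii), with
$\theta=\lambda^{-55}$, $r=K\lambda$ and negligible $\delta$. Let $w$ be the
vector of normal variables that generates ${\cal F}_{T_1}$ on the group, given
${\cal C}$. Let $y$ consist of all the others. These are the $Y_k$, those of the
additional exponential variables, the $G_k$, and the coefficients of the $B_k$ in
an orthonormal expansion.

Write $\Theta(V,V)=F(w,y)$. Then $F(w+\Delta,y)$ agrees w.o.p.\ with
$\Theta(W,W)$, except that their first entries differ by at most $K\lambda$ on
the inactive cells. Hypothesis (a) follows from (\ref{Delta}).

For (b), let ${\cal G}$ be the set on which the following bounds hold for every
section: (\ref{size}) for $\ell^V(I_k)$ and $\tilde\ell_k^V$; Lemma 4.3(i); at
most $K\Lambda$ of the summands of $\tilde\ell^V_k$ are positive;
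$|G_k|\le\sqrt\lambda$; and, on $[0,K\Lambda]$, $B_k$ is bounded by
$\sqrt{\lambda\Lambda}$ and oscillates by at most $\sqrt\lambda$ on unit
intervals. Its complement is negligible.

Change $y$ by at most $K_0\theta$ within ${\cal G}$. Then $V$ changes by at most
1. By (\ref{lip}), each section clock changes by at most
$K\theta T_1\sqrt\Lambda\le1$, and by the same argument so does
$\tilde\ell^V_k$. The process $B_k$ changes by at most $K\theta\sqrt\Lambda$ on
$[0,K\Lambda]$. Consequently $\varphi_k$ and $\chi$ change by at most
$K/\Lambda$, $\beta_k$ by at most $K\sqrt\lambda$, and $h_k$ by at most
$1/\lambda$. This proves (b).

For (c), fix $w$ outside a negligible set. Use the same variables $y$ on both
sides, except for the $B_k$. By Lemma 4.4(iv), the clocks are
$(\lambda^{1.1},\lambda^{0.8})$-close on all sections of the group, outside an
event of probability $2\lambda^{-99}$.

Given the clocks, couple the $B_k$ by Proposition 2.2. The differences of the
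bridges have standard deviation at most $K\lambda^{0.8}\log\lambda$, and only the
$\lambda^K$ grid points of active cells matter. So, with total failure
probability less than $\theta$, these differences are all at most $\lambda$, and
also $\max_k|G_k|\le\log\lambda$.

By (\ref{frac}), each $\varphi_k$ changes by at most
$K\lambda^{0.8}\Lambda^{-1/2}$. This changes $H$ by at most
$K\lambda^{0.8}\log\lambda$. Since $\tilde\ell_k/\tilde\ell\le K/\lambda$, it
changes $\chi$ by at most $K\lambda^{-0.2}\Lambda^{-1/2}$. The change of the
$\tilde\ell_k$ was estimated above, and that of the first entry is bounded by
(\ref{U}). This proves (c).

We conclude that $\Theta(X,V)$ and $\Theta(W,W)$ can be coupled within distance
$K\lambda$ w.o.p.

\head{Step 3: joining the groups.}
Take the couplings of Step 2 independently for the different groups $j$, and
mark the entries of $\Theta(W,W)$ by primes. The differences
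$\tilde\ell_j-\tilde\ell'_j$ of the group totals are independent, and w.o.p.\
they are at most $K\lambda^{-2}\sqrt\Lambda$ in absolute value. Their means do
not depend on the coupling, and sums of these means are bounded by
Lemma 4.4(iii).

By Hoeffding's inequality, w.o.p.\ every sum of $m$ consecutive differences is at
most $K\lambda^{-2}\sqrt{m\lambda\Lambda}$ in absolute value. Each group total is
of order $\lambda\Lambda$. So the piecewise linear clocks with increments
$\tilde\ell_j$ and $\tilde\ell'_j$ are $(1,K\lambda^{-2})$-close.

Given all the quadruples, apply Proposition 2.2 to these clocks. It yields two
sequences $(\bar h_j)$ and $(\bar h'_j)$, each consisting of independent centred
normal variables, with variances $\tilde\ell_j$ and $\tilde\ell_j'$. Since
$\log n\le\lambda$, their partial sums differ w.o.p.\ by at most
$K\sqrt\lambda$. As in (\ref{pin}), replace $H_j$ and $H_j'$ by
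$$
H_j+(\bar h_j-H_j({\rm end}))\chi_j,\qquad
H'_j+(\bar h'_j-H'_j({\rm end}))\chi'_j .
$$

Given the second component, its clock and the $\tilde\ell^P_k$, the process
$H_j$ is Gaussian, and the covariance of $H_j(t)$ and $H_j({\rm end})$ is
$\tilde\ell_j\chi_j(t)$. So the replacement does not change its law, and
concatenation gives ${\bf M}(X,V)$ and ${\bf M}(W,W)$.

At the ends of the groups the error is at most $K\sqrt\lambda$. Inside a group it
is at most $K\lambda$ by Step 2, because
$|\bar h_j-H_j({\rm end})|\le K\lambda\sqrt\Lambda$ w.o.p.

\medskip
Composing the three couplings, we get $\|{\bf X}-{\bf W}\|\le K\lambda$ on the
grid. Complete both paths according to their conditional laws. By (\ref{mod}),
the bound extends to $[0,n]$. All couplings were conditional on ${\cal C}$, so
the second components are still equal at time $n$.

Let the second components continue together until they hit 0, and call this time
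$\vartheta=\vartheta'$. The first components do not move in the meantime. The
discarded events have total probability at most $n^{-1/3}$ for large $\lambda$.
Proposition 2.4 now gives Theorem 1.4. $\Box$

\section{Proof of Theorems 1.1, 1.2 and Corollary 1.1}

\noindent{\bf Proof of Theorem 1.1.}
Compose the couplings of Theorems 1.3 and 1.4. For part (ii), use each of them
with $x+\log2$ in place of $x$. $\Box$

\head{Proof of Theorem 1.2.}
We use the classical argument based on increments of logarithmic length
(cf.\ Erd\H os and R\'enyi \cite{ER}). Let $k=[c_0\log n]$ with a small
$c_0>0$. For $i\le n^{1/4}$ consider the event that $\eta_2(0,\cdot)$ passes from
$ik$ to $(i+1)k$ in time at most $k$ and that $W_1((i+1)k)-W_1(ik)\ge3k$.

These events are independent, and each has probability at least
$e^{-Kk}\ge n^{-1/8}$. By the Borel--Cantelli lemma, almost surely one of them
occurs for every large $n$. Also, almost surely for large $n$,
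$\eta_2(0,n-1)\ge n^{1/3}$, and $W_1(\eta_2(0,\cdot))$ oscillates by
$O((\log n)^{3/4})$ on the unit intervals of $[0,n]$.

Thus there are two integer times in $[0,n]$, at most $k+2$ apart, between which
$W_1(\eta_2(0,\cdot))$ increases by at least $3k-o(k)$. Between these times $C_1$
changes by at most $k+2$. So the error at one of them is at least $k-o(k)$.

For the second component, argue in the same way with the events
$W_2((i+1)k)-W_2(ik)\ge3k$. $\Box$

\head{Proof of Corollary 1.1.}
The upper bound follows from Theorem 1.1(ii) with $x=\log n$, together with
(\ref{mod}) and Brownian scaling.

For the lower bound, the rescaled walk always lies in the closed set of paths
whose first component is $n^{3/4}$-Lipschitz. By the preceding proof and scaling,
the distance of ${\bf W}$ from this set is at least $cn^{-1/4}\log n$ with
probability tending to 1. $\Box$

\end{document}
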